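\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\W{\mathrm{W}}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\inte{int}
\DeclareMathOperator\diam{diam}

\begin{document}

\title{Directional Whitney inequalities on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polynomial approximation on a convex body is studied when smoothness is
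measured along finitely many directions only. Answering a question of Dai and
Prymak for all convex bodies, we determine exactly when the resulting Whitney
inequality holds. In $L^p$ with $p<\infty$, the criterion is a condition on
the lengths of chords which depends neither on $p$ nor on the order of the
differences. In the uniform norm, it is the strictly weaker condition that the
link diameter is finite, and this also characterizes uniform ergodicity of the
Gibbs sampler. We then show that $d$ directions do not suffice in any
dimension $d\ge3$, and that exponentially many can be necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Whitney inequality} on a domain $K\subset\RR^d$ bounds the
$L^p$-distance of a function from the polynomials of degree less than $r$ by
the size of its $r$th differences. Such an inequality was proved for intervals
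in~\cite{Whitney}, and it holds on every convex body for all
$0<p\le\infty$~\cite{Brudnyi,DL}. These results use differences in all
directions. In the \emph{directional} Whitney inequality, only differences
along a finite spanning set $\cE$ of directions are given, and one approximates
by polynomials that have degree less than $r$ along each of them. For a
parallelepiped and its edge directions, this inequality is due to
Ditzian~\cite{Ditzian}. Dai and Prymak needed it on other domains for their
Jackson theorems in~\cite{DP19} and studied it systematically in~\cite{DP22}.
They showed that any $d$ independent directions work on a connected
$C^2$-domain and that two suitably chosen directions work on any planar convex
body. For a general convex body, they proved that it suffices that $\cE$
\emph{X-rays} $K$, that is, that every point of $K$ lies on a line with
direction in $\cE$ which meets the interior. On the negative side, they showed
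that the inequality fails for $p=\infty$ on a narrow cone whose axis is not
parallel to an element of $\cE$. The X-ray condition is far from necessary: a
cube needs $2^{d-1}$ directions to be X-rayed, although its $d$ edge directions
give a Whitney inequality. In~\cite[Section~5.3]{DP19}, it is asked for which
domains and directions the inequality is valid, and what happens for nonsmooth
convex bodies in higher dimension when the directions may depend on the body.
The least number $\cN_d(K)$ of directions that work on $K$ for all $r$ and $p$
equals $d$ for planar and for almost smooth convex bodies~\cite{DP22}. To our
knowledge, no convex body with $\cN_d(K)>d$ was known.

A similar dependence on the boundary has been observed for the \emph{Gibbs
sampler}, the Markov chain that repeatedly moves to a uniform point on a chord
parallel to a coordinate axis. It was shown in~\cite{RR} that this chain is
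uniformly ergodic on regions with $C^2$-boundary, and that this can fail for
less regular regions. Its mixing time and spectral gap on convex bodies are
studied in~\cite{LV,KV}. For a local Metropolis version on polytopes, the
decisive property is that the directions are \emph{weakly
incoming}~\cite{DLM}.

In this paper, we decide the validity of the directional Whitney inequality
for every convex body, every finite spanning set of directions, and all $r$
and $p$. Non-convex domains are not treated. In Section~\ref{s:Finite}, we
prove that for $p<\infty$ the inequality holds if and only if $K$ has
\emph{long chords} along $\cE$ (Definition~\ref{d:Long} and
Theorem~\ref{t:Finite}). In Section~\ref{s:Uniform}, we prove that it holds for
$p=\infty$ if and only if any two points of $K$ are joined by a bounded number
of segments with directions in $\cE$, and that the same condition is
equivalent to uniform ergodicity of the Gibbs sampler
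(Theorem~\ref{t:Uniform}). The two criteria are different
(Example~\ref{ex:Different}), but they agree for strictly convex bodies and for
polytopes (Corollaries~\ref{c:Strict} and~\ref{c:Polytope}). Finally, we show
in Section~\ref{s:Number} that the planar theorem of Dai and Prymak extends to
no higher dimension: there is a convex body in $\RR^3$ that needs at least four
directions, and there are polytopes in $\RR^d$ that need more than $2^{d-2}$
(Theorem~\ref{t:Number}). Together with a recent bound for the illumination
problem, this shows that the largest value of $\cN_d(K)$ is $2^{d+o(d)}$.

\subsection*{Conventions and Notation}
Throughout, $d\ge2$ and $K\subset\RR^d$ is a convex body, that is, a compact
convex set with non-empty interior. Its Euclidean diameter is $D$. The set
$\cE$ is a finite set of unit vectors that spans $\RR^d$, and we fix a basis
$e_1,\dots,e_d\in\cE$. A \emph{box} is a compact parallelepiped with non-empty
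interior whose edges are parallel to $e_1,\dots,e_d$. We fix a box
$S\subset\inte K$ and a point $o\in\inte S$. The finite set of all linear
subspaces spanned by subsets of $\cE$, including $\{0\}$, is $\cL$. The order
$r$ is a positive integer and $0<p\le\infty$. For a measurable set
$A\subseteq K$, we write $\|g\|_A$ for the $L^p$-quasi-norm of $g$ on $A$.
As in~\cite{DP22}, $L^\infty(K)$ stands for the continuous functions on $K$,
and then $\|g\|_A=\sup_A|g|$. With $\theta:=\min\{p,1\}$, the map
$g\mapsto\|g\|_A^\theta$ is subadditive.

\section{Differences and chords}\label{s:Basics}

We begin with the inequality itself and reduce it to an estimate in which no
polynomials appear. For $h\in\RR^d$ and $x\in K_h:=\{x\in K: x+rh\in K\}$, let
\begin{equation}\label{equ:Difference}
\Delta^r_hg(x):=\sum_{j=0}^r(-1)^{r-j}\binom rj g(x+jh).
\end{equation}

\begin{defn}\label{d:Whitney}
The \emph{directional modulus} of $g\in L^p(K)$ is
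\begin{equation*}
\omega(g):=\sup\left\{\|\Delta^r_{te}g\|_{K_{te}}: e\in\cE,\ t\in\RR\right\}.
\end{equation*}
Let $\Pi$ be the space of polynomials on $\RR^d$ that have degree less than $r$
on every line with direction in $\cE$. The pair $(K,\cE)$ satisfies the
\emph{directional Whitney inequality} $\W(r,p)$ if there is a constant $C$ such
that for all $g\in L^p(K)$,
\begin{equation*}
\inf_{Q\in\Pi}\|g-Q\|_K\le C\cdot\omega(g).
\end{equation*}
\end{defn}

The space $\Pi$ has dimension at most $r^d$, so the infimum is attained, and
$\omega(g-Q)=\omega(g)$ for all $Q\in\Pi$. We need one known case of the
inequality.

\begin{lemma}\label{l:Box}
The pair $(S,\cE)$ satisfies $\W(r,p)$ for all $r$ and $p$.
\end{lemma}
\begin{proof}
For $\cE=\{e_1,\dots,e_d\}$, this is \cite[Lemma~2.1]{Ditzian}.
By~\cite[Theorem~4.3]{DP22}, $\W(r,p)$ is preserved when a spanning set of
directions is enlarged.
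\end{proof}

\begin{defn}\label{d:Control}
Fix $r$ and $p$. For measurable sets $A,B\subseteq K$, we write $A\prec B$ if
there is a constant $C$ such that $\|g\|_A\le C(\|g\|_B+\omega(g))$ for all
$g\in L^p(K)$.
\end{defn}

The relation $\prec$ is transitive, it holds whenever $A\subseteq B$, and
$A\prec B$ together with $A'\prec B$ implies $A\cup A'\prec B$. The next lemma
is the main tool of~\cite{DP22}, see Lemma~2.2 there.

\begin{lemma}\label{l:Shift}
Let $A,B\subseteq K$ be measurable and let $h$ be a multiple of an element of
$\cE$. If $A+jh\subseteq B$ for $j=1,\dots,r$, then $A\prec B$.
\end{lemma}
\begin{proof}
We have $A\subseteq K_h$. Solving~\eqref{equ:Difference} for $g(x)$ gives
$\|g\|_A^\theta\le\omega(g)^\theta+2^r\|g\|_B^\theta$.
\end{proof}

\begin{lemma}\label{l:Interior}
Every compact set $A\subset\inte K$ satisfies $A\prec S$.
\end{lemma}
\begin{proof}
Let $T'\subseteq T\subseteq K$ be boxes. If the edges of $T'$ parallel to $e_i$
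have length $a$, then Lemma~\ref{l:Shift} applies to the slab that is added to
$T'$ when these edges are prolonged inside $T$ by at most $a/r$ at one end.
Finitely many such extensions lead from $T'$ to $T$, and hence $T\prec T'$.
Consequently, two boxes $T_1,T_2\subseteq K$ whose interiors meet satisfy
$T_1\prec T_1\cap T_2\prec T_2$. The connected set $\inte K$ is the union of the
interiors of the boxes in $K$. Thus, every box $T\subseteq K$ is joined to $S$
by a finite chain of overlapping boxes, and $T\prec S$. Finitely many such
boxes cover $A$.
\end{proof}

\begin{lemma}\label{l:Reduction}
The pair $(K,\cE)$ satisfies $\W(r,p)$ if and only if $K\prec S$.
\end{lemma}
\begin{proof}
Assume $K\prec S$ and let $g\in L^p(K)$. The modulus of $g$ on $S$ is at most
$\omega(g)$, so Lemma~\ref{l:Box} yields $Q\in\Pi$ with
$\|g-Q\|_S\le C\omega(g)$. Applying $K\prec S$ to $g-Q$ gives $\W(r,p)$.
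Conversely, assume $\W(r,p)$ and choose $Q\in\Pi$ with
$\|g-Q\|_K\le C\omega(g)$. The quasi-norms $\|\cdot\|_K$ and $\|\cdot\|_S$ are
equivalent on the finite-dimensional space $\Pi$. Hence
\begin{equation*}
\|g\|_K^\theta\le\|g-Q\|_K^\theta+C'\|Q\|_S^\theta
\le(1+C')\|g-Q\|_K^\theta+C'\|g\|_S^\theta
\end{equation*}
for a constant $C'$ that does not depend on $g$.
\end{proof}

We now come to the geometric side. The \emph{chord} through $x\in K$ along
$e\in\cE$ is $R_e(x):=K\cap(x+\RR e)$, and its length is $\ell_e(x)$. The
function $\ell_e$ is concave because $K$ is convex, and it is upper
semicontinuous because $K$ is compact.

\begin{defn}\label{d:Long}
The body $K$ has \emph{long chords} along $\cE$ if there exists $c>0$ with the
following property: for every $L\in\cL$ with $L\ne\RR^d$ and every $x\in K$,
there are $y\in K\cap(x+L)$ and $e\in\cE\setminus L$ such that
$\ell_e(y)\ge c$.
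\end{defn}

For $L=\{0\}$, this says that every point of $K$ lies on a chord of length at
least $c$. The chords in Definition~\ref{d:Long} are allowed to lie in the
boundary of $K$.

\begin{defn}\label{d:Link}
A \emph{link} is a segment in $K$, possibly a single point, that is parallel to
an element of $\cE$. The \emph{link distance} of $x,y\in K$ is the least number
of links in a polygonal path from $x$ to $y$, or $\infty$ if there is no such
path. The \emph{link diameter} $\diam_\cE(K)$ is the supremum of all link
distances.
\end{defn}

\begin{example}\label{ex:Different}
Let $\cE$ be the standard basis of $\RR^3$ and let
\begin{equation*}
K:=\left\{x\in\RR^3: x_2^2\le x_3(1-x_1),\ 0\le x_3\le x_1\le\tfrac12\right\}.
\end{equation*}
This is the intersection of a convex quadratic cone with halfspaces. The path
$x\to(x_1,0,x_3)\to(\frac12,0,x_3)\to(\frac12,0,0)$ stays in $K$, and so
$\diam_\cE(K)\le6$. On the other hand, the three chords through
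$(t,\sqrt{t(1-t)},t)$ with $0<t\le\frac12$ have lengths $0$, $2\sqrt{t(1-t)}$,
and $0$. Thus, $K$ does not have long chords along $\cE$. By
Theorems~\ref{t:Finite} and~\ref{t:Uniform} below, this pair satisfies
$\W(r,\infty)$ for every $r$, but it satisfies $\W(r,p)$ for no finite $p$.
\end{example}

\section{Finite exponents}\label{s:Finite}

In this section, we show that long chords are exactly what is needed for
$p<\infty$. For the sufficiency, we move every point of $K$ into the interior
along at most $d$ links whose directions are linearly independent. The
displacements are taken from a finite list, so that Lemma~\ref{l:Shift}
applies.

\begin{prop}\label{p:Sufficient}
If $K$ has long chords along $\cE$, then $(K,\cE)$ satisfies $\W(r,p)$ for all
$r\ge1$ and all $0<p\le\infty$.
\end{prop}
\begin{proof}
For $L\in\cL$, let $B_L$ be the closed unit ball of $L$. For $\rho>0$, consider
the compact set
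\begin{equation*}
K(L,\rho):=\{x\in\RR^d: x+\rho B_L\subseteq K\}.
\end{equation*}
We prove by downward induction on $\dim L$ that $K(L,\rho)\prec S$ for all
$\rho>0$. Since $K(\{0\},\rho)=K$, the statement then follows from
Lemma~\ref{l:Reduction}. The case $L=\RR^d$ is Lemma~\ref{l:Interior}.

Let $L\neq\RR^d$ and $x\in K(L,\rho)$, and take $c$, $y$, and $e$ from
Definition~\ref{d:Long}. Since $x-y\in L$ has length at most $D$, the point
$z:=x+\frac\rho D(x-y)$ lies in $K$. We have $x=\lambda y+(1-\lambda)z$ with
$\lambda:=\rho/(\rho+D)$, and concavity gives $\ell_e(x)\ge\lambda c$. Put
$\delta:=\lambda c/2$, which does not depend on $x$. Then $x+\delta e$ or
$x-\delta e$ lies in $K$. Hence, $K(L,\rho)$ is the union of the finitely many
compact sets
\begin{equation*}
A_u:=\{x\in K(L,\rho): x+u\in K\},\qquad u=\pm\delta e,\quad
e\in\cE\setminus L.
\end{equation*}

Fix one such $u$ and let $L':=L+\RR u\in\cL$. The set
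$Z:=\conv(\rho B_L\cup\{u\})$ is a cone with base $\rho B_L$ and apex
$u\notin L$, and $x+Z\subseteq K$ for all $x\in A_u$. With $h:=u/(r+1)$, the
points $h,2h,\dots,rh$ lie in the interior of $Z$ relative to $L'$. Thus, there
is $\rho'>0$ such that $jh+\rho'B_{L'}\subseteq Z$ for $j=1,\dots,r$. This
means that $A_u+jh\subseteq K(L',\rho')$ for these $j$. Lemma~\ref{l:Shift} and
the induction hypothesis yield $A_u\prec K(L',\rho')\prec S$.
\end{proof}

For the converse, we exploit that $\omega$ tests a function with one step size
at a time. A function that lives on short chords is noticed only by step sizes
in a certain range, and many such functions can be added up if their ranges are
disjoint.

\begin{prop}\label{p:Necessary}
If $(K,\cE)$ satisfies $\W(r,p)$ for some $r\ge1$ and some $p<\infty$, then $K$
has long chords along $\cE$.
\end{prop}
\begin{proof}
Assume that $K$ does not have long chords. Since $\cL$ is finite, there is a
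single $L\in\cL$ with $L\ne\RR^d$ for which the condition fails for every
$c>0$. For $\epsilon>0$, let
\begin{equation*}
F_\epsilon:=\{y\in K:\ell_e(y)\ge\epsilon\text{ for some }
e\in\cE\setminus L\},\qquad
A_\epsilon:=K\setminus(F_\epsilon+L).
\end{equation*}
By our choice of $L$, every $A_\epsilon$ is non-empty. The set $F_\epsilon$ is
compact, so $A_\epsilon$ is relatively open in $K$ and has positive volume.
The sets $A_\epsilon$ shrink as $\epsilon$ decreases. Since $\cE\setminus L$ is
non-empty, $F_\epsilon$ contains all points of $K$ at distance at least
$\epsilon$ from the boundary. Hence $\vol(A_\epsilon)\to0$ as $\epsilon\to0$,
and $A_\epsilon\cap S=\emptyset$ for small $\epsilon$.

Let $g_\epsilon:=\vol(A_\epsilon)^{-1/p}\cdot\mathbf 1_{A_\epsilon}$, so that
$\|g_\epsilon\|_K=1$. Its differences have the following properties.
\begin{enumerate}
\item If $e\in\cE\cap L$, then $\Delta_{te}^rg_\epsilon=0$ on $K_{te}$ for all
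$t$, because $g_\epsilon$ is constant on every section $K\cap(x+L)$.
\item If $e\in\cE\setminus L$ and $|t|\ge\epsilon$, then
$\Delta_{te}^rg_\epsilon=0$ on $K_{te}$. Indeed, for $x\in K_{te}$, the chord
$R_e(x)$ has length at least $\epsilon$ and is thus contained in $F_\epsilon$.
\item For all $e$ and $t$, we have
$\|\Delta_{te}^rg_\epsilon\|_{K_{te}}^\theta\le2^r$. For fixed $\epsilon$, the
left-hand side tends to $0$ as $t\to0$, because translation is continuous in
$L^p(\RR^d)$.
\end{enumerate}
Choose $\epsilon_1>\epsilon_2>\cdots>0$ successively such that
$A_{\epsilon_1}\cap S=\emptyset$, such that
$\vol(A_{\epsilon_{n+1}})\le\frac12\vol(A_{\epsilon_n})$, and such that
\begin{equation}\label{equ:Small}
\|\Delta_{te}^rg_{\epsilon_n}\|_{K_{te}}^\theta\le2^{-n}
\qquad\text{for all }e\in\cE\text{ and }|t|<\epsilon_{n+1}.
\end{equation}

Consider $f_N:=g_{\epsilon_1}+\dots+g_{\epsilon_N}$, and fix $e\in\cE$ and
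$t\in\RR$. By (1) and (2), the summands with $\epsilon_n\le|t|$ do not
contribute to $\Delta^r_{te}f_N$. Those with $|t|<\epsilon_{n+1}$ are covered
by~\eqref{equ:Small}. At most one summand remains, and (3) applies to it.
Therefore $\omega(f_N)^\theta\le1+2^r$ for all $N$. Moreover, $f_N$ vanishes on
$S$. However, $f_N\ge g_{\epsilon_n}$ for all $n\le N$, and the sets
$A_{\epsilon_n}\setminus A_{\epsilon_{n+1}}$ are pairwise disjoint, so that
\begin{equation*}
\|f_N\|_K^p\ge\sum_{n=1}^N
\frac{\vol(A_{\epsilon_n}\setminus A_{\epsilon_{n+1}})}{\vol(A_{\epsilon_n})}
\ge\frac N2.
\end{equation*}
Thus $K\prec S$ fails, and so does $\W(r,p)$ by Lemma~\ref{l:Reduction}.
\end{proof}

\begin{thm}\label{t:Finite}
Let $K\subset\RR^d$ be a convex body and let $\cE$ be a finite spanning set of
directions. The following statements are equivalent.
\begin{enumerate}
\item $(K,\cE)$ satisfies $\W(r,p)$ for some $r\ge1$ and some $0<p<\infty$.
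\item $(K,\cE)$ satisfies $\W(r,p)$ for all $r\ge1$ and all $0<p\le\infty$.
\item $K$ has long chords along $\cE$.
\end{enumerate}
\end{thm}
\begin{proof}
Combine Propositions~\ref{p:Sufficient} and~\ref{p:Necessary}.
\end{proof}

\section{The uniform norm and Gibbs samplers}\label{s:Uniform}

For $p=\infty$, every point may use its own step size, and short chords are no
longer an obstacle in themselves. The same is true for the following Markov
chain.

\begin{defn}\label{d:Gibbs}
Let $(q_e)_{e\in\cE}$ be positive numbers with sum $1$. The \emph{Gibbs
sampler} on $K$ along $\cE$ moves from $x$ by choosing $e\in\cE$ with
probability $q_e$ and then a uniform point of $R_e(x)$. It stays at $x$ if
$\ell_e(x)=0$. We denote its kernel by $\cH$. The uniform distribution $\pi$ on
$K$ is stationary, and the chain is \emph{uniformly ergodic} if
\begin{equation*}
\lim_{n\to\infty}\ \sup_{x\in\inte K}\|\cH^n(x,\cdot)-\pi\|_{\mathrm{TV}}=0.
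\end{equation*}
\end{defn}

Neither an $r$th difference nor a random step can follow a prescribed path
exactly. Both can follow a smaller homothetic copy of it, however, and this
copy has the same number of links. For lattice points, rescaled paths are used
in~\cite[Section~3]{SW} to bound diameters. Let $V_n\subseteq K$ be the set of
points at link distance at most $n$ from $o$. This set is compact, since $K$ is
compact and $\cE$ is finite. For $0<\lambda\le1$, put
\begin{equation*}
G(n,\lambda):=\lambda V_n+(1-\lambda)K\subseteq K.
\end{equation*}
Note that $G(0,\lambda)$ is a compact convex subset of $\inte K$ that contains
$o$, and that $G(N,1)=K$ if $N\ge\diam_\cE(K)$.

\begin{lemma}\label{l:Homothety}
Let $n\ge0$ and $\lambda,\mu\in(0,1]$.
\begin{enumerate}
\item For every $x\in G(n+1,\lambda)$, there are $e\in\cE$ and
$x'\in R_e(x)\cap G(n,\lambda)$.
\item $\mu G(n,\lambda)+(1-\mu)K=G(n,\lambda\mu)$. In particular,
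$G(n,\lambda)\subseteq G(n,\lambda\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=\lambda y+(1-\lambda)z$ with $y\in V_{n+1}$ and $z\in K$. There is a
link from $y$ to some $y'\in V_n$, and $x':=\lambda y'+(1-\lambda)z$ is as
required in (1). Part (2) holds because
$\mu(1-\lambda)K+(1-\mu)K=(1-\lambda\mu)K$ by convexity.
\end{proof}

\begin{prop}\label{p:Sup}
Let $r\ge1$. The pair $(K,\cE)$ satisfies $\W(r,\infty)$ if and only if
$\diam_\cE(K)<\infty$.
\end{prop}
\begin{proof}
Assume that $N:=\diam_\cE(K)$ is finite. For $x\in G(n+1,\lambda)$, take $x'$
from Lemma~\ref{l:Homothety} and put $h:=(x'-x)/r$. For $j=1,\dots,r$, we have
\begin{equation*}
x+jh=\tfrac jr x'+\left(1-\tfrac jr\right)x\in G(n,\lambda j/r)\subseteq
G(n,\lambda/r).
\end{equation*}
Solving~\eqref{equ:Difference} for $g(x)$ gives
$|g(x)|\le\omega(g)+2^r\|g\|_{G(n,\lambda/r)}$. Together with
Lemma~\ref{l:Interior}, we obtain
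\begin{equation*}
K=G(N,1)\prec G(N-1,r^{-1})\prec\dots\prec G(0,r^{-N})\prec S,
\end{equation*}
and Lemma~\ref{l:Reduction} yields $\W(r,\infty)$.

Conversely, assume $\W(r,\infty)$. For a positive integer $M$ and $x\in K$, let
\begin{equation*}
g_M(x):=\inf\left\{n+M\sum_{i=0}^n|x_i-y_i|\right\},
\end{equation*}
where the infimum is over all $n\ge0$ and all $x_0,y_0,\dots,x_n,y_n\in K$ such
that $x_0=x$, $y_n\in S$, and $[y_{i-1},x_i]$ is a link for $i=1,\dots,n$. The
function $g_M$ is $M$-Lipschitz and vanishes on $S$. Its values at the two ends
of a link differ by at most $1$, and so $\omega(g_M)\le2^{r-1}$. By
Lemma~\ref{l:Reduction}, there is a constant $C$ with $g_M<C$ on $K$ for all
$M$. Fix $x\in K$. For every $M$, there is then a sequence of points as above
with $n<C$ and $\sum_i|x_i-y_i|<C/M$. We let $M\to\infty$ along a subsequence on
which $n$ and the directions of the links are constant and all points converge.
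In the limit, $x_i=y_i$ for all $i$, which gives a path from $x$ to $S$ with
fewer than $C$ links. Any two points of $S$ are joined by $d$ links, and hence
$\diam_\cE(K)\le2C+d$.
\end{proof}

\begin{prop}\label{p:Gibbs}
The Gibbs sampler on $K$ along $\cE$ is uniformly ergodic if and only if
$\diam_\cE(K)<\infty$.
\end{prop}
\begin{proof}
If the chain is uniformly ergodic, then there is $n$ with $\cH^n(x,S)>0$ for all
$x\in\inte K$. Thus $\inte K\subseteq V_{n+d}$, and $V_{n+d}=K$ since this set
is closed.

Now assume that $N:=\diam_\cE(K)$ is finite, and let $q:=\min_eq_e$. For
$x\in G(n+1,\lambda)$, take $e$ and $x'$ from Lemma~\ref{l:Homothety}. With
probability at least $q/2$, the chain moves from $x$ into the middle half of
$R_e(x)$, by which we mean $\{x\}$ if the chord is a point. This middle half is
contained in $\frac14x'+\frac34R_e(x)\subseteq G(n,\lambda/4)$. Therefore, the
set $A:=G(0,4^{-N})$ satisfies
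\begin{equation}\label{equ:Enter}
\cH^N(x,A)\ge(q/2)^N\qquad\text{for all }x\in K.
\end{equation}

Choose $\rho>0$ such that the box $T:=\sum_{i=1}^d[-\rho,\rho]e_i$ satisfies
$A+2T\subseteq K$. Suppose that the chain starts at $u\in A+T$ and selects
$e_1,\dots,e_d$ in this order. Since $u+T\subseteq K$ and all chords have length
at most $D$, the $d$ signed step lengths have joint density at least $D^{-d}$
on $[-\rho,\rho]^d$. Thus, there is $\beta>0$ such that
\begin{equation}\label{equ:Local}
\cH^d(u,\cdot)\ge\beta\vol\bigl(\,\cdot\cap(u+T)\bigr)
\qquad\text{for all }u\in A+T.
\end{equation}
Choose $k\ge1$ with $\frac1k(A-A)\subseteq\frac13T$. For $a\in A$, the points
$a_i:=a+\frac ik(o-a)$ with $0\le i\le k$ lie in $A$. If $i<k$ and
$u\in a_i+\frac13T$, then $a_{i+1}+\frac13T\subseteq u+T$. Applying
\eqref{equ:Enter} once and \eqref{equ:Local} $k$ times, we find $\beta'>0$ such
that
\begin{equation*}
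\cH^{N+dk}(x,\cdot)\ge\beta'\vol\bigl(\,\cdot\cap(o+\tfrac13T)\bigr)
\qquad\text{for all }x\in K.
\end{equation*}
This is Doeblin's condition, which implies uniform
ergodicity~\cite[Theorem~16.0.2]{MT}.
\end{proof}

\begin{thm}\label{t:Uniform}
Let $K\subset\RR^d$ be a convex body and let $\cE$ be a finite spanning set of
directions. The following statements are equivalent.
\begin{enumerate}
\item $(K,\cE)$ satisfies $\W(r,\infty)$ for some $r\ge1$.
\item $(K,\cE)$ satisfies $\W(r,\infty)$ for all $r\ge1$.
\item The link diameter $\diam_\cE(K)$ is finite.
\item The Gibbs sampler on $K$ along $\cE$ is uniformly ergodic.
\end{enumerate}
\end{thm}
\begin{proof}
Combine Propositions~\ref{p:Sup} and~\ref{p:Gibbs}.
\end{proof}

\begin{remark}\label{r:Any}
By Theorems~\ref{t:Finite} and~\ref{t:Uniform}, any single inequality $\W(r,p)$
implies $\diam_\cE(K)<\infty$. In particular, it implies that every point of
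$K$ lies on a chord of positive length.
\end{remark}

For two natural classes of bodies, the phenomenon of
Example~\ref{ex:Different} does not occur, and the criteria take a simpler
form. The first half of the next statement was proved in~\cite{DP22}. We
include its short derivation from Theorem~\ref{t:Finite}.

\begin{cor}\label{c:Strict}
If $\cE$ X-rays $K$, then $(K,\cE)$ satisfies $\W(r,p)$ for all $r$ and $p$.
If $K$ is strictly convex and $(K,\cE)$ satisfies $\W(r,p)$ for some $r$ and
$p$, then $\cE$ X-rays $K$.
\end{cor}
\begin{proof}
If $\cE$ X-rays $K$, then by compactness there is a compact set
$A\subset\inte K$ such that every $x\in K$ has a chord $R_e(x)$ that contains a
point $y\in A$. All chords through points of $A$ have length at least some
$c>0$. Let $L\in\cL$ with $L\neq\RR^d$. If $e\notin L$, then $\ell_e(x)\ge c$ is
as required in Definition~\ref{d:Long}. If $e\in L$, then $y\in K\cap(x+L)$, and
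any direction in $\cE\setminus L$ can be used at $y$. For the second claim, use
Remark~\ref{r:Any} and the fact that the midpoint of a chord of positive length
in a strictly convex body is an interior point.
\end{proof}

\begin{cor}\label{c:Polytope}
Let $K$ be a polytope, $r\ge1$, and $0<p\le\infty$. Then $(K,\cE)$ satisfies
$\W(r,p)$ if and only if for every non-empty proper face $F$ of $K$, some link
joins a point of $F$ to a point of $K\setminus F$.
\end{cor}
\begin{proof}
The condition is necessary by Remark~\ref{r:Any}, since a path from $F$ to $o$
has to leave $F$. Assume that it holds, and let $L\in\cL$ with $L\neq\RR^d$. The
function
\begin{equation*}
m(x):=\max\Bigl\{\sum_{e\in\cE\setminus L}\ell_e(y): y\in K\cap(x+L)\Bigr\}
\end{equation*}
is concave on $K$, so it is bounded from below by its least value at a vertex.
By Theorem~\ref{t:Finite}, it thus suffices to show that $m(x)>0$ for all
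$x\in K$. Let $y$ be in the relative interior of $K\cap(x+L)$, and let $F$ be
the face that has $y$ in its relative interior. Then $K\cap(x+L)\subseteq F$.
If $F=K$, then all chords through $y$ have positive length. Otherwise, there
are $y'\in F$, $e\in\cE$, and $t\ne0$ with $y'+te\in K\setminus F$. Write
$y=\lambda y'+(1-\lambda)z$ with $z\in F$ and $0<\lambda<1$. Since $F$ is a
face, $y+\lambda te=\lambda(y'+te)+(1-\lambda)z$ lies in $K\setminus F$. Hence
$\ell_e(y)>0$ and $e\notin L$.
\end{proof}

The condition in Corollary~\ref{c:Polytope} is a reformulation of the weakly
incoming condition from~\cite{DLM}.

\section{The number of directions}\label{s:Number}

So far, the directions were given. We now allow them to depend on the body.

\begin{defn}[\cite{DP22}]
For a convex body $K\subset\RR^d$, let $\cN_d(K)$ be the least size of a
spanning set $\cE$ such that $(K,\cE)$ satisfies $\W(r,p)$ for all $r$ and $p$.
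\end{defn}

By Theorem~\ref{t:Finite}, this is the least number of directions along which
$K$ has long chords. The classical way to bound illumination and X-ray numbers
from below is to exhibit many points at which the cones of inward directions
have disjoint interiors. The cube shows that this is not enough here, since
chords in the boundary count as well. Our first construction makes the closed
cones disjoint. A finite set is \emph{acute} if
$\langle u-v,w-v\rangle>0$ for any three distinct points $u,v,w$ in it.

\begin{prop}\label{p:Acute}
Let $V\subset\RR^d$ be an acute set such that $K:=\conv(V)$ has non-empty
interior. If $(K,\cE)$ satisfies $\W(r,p)$ for some $r$ and $p$, then
$|\cE|\ge|V|/2$.
\end{prop}
\begin{proof}
By Remark~\ref{r:Any}, for every $v\in V$ there are $e_v\in\cE\cup(-\cE)$ and
$t>0$ with $v+te_v\in K$. Thus, $e_v$ is a non-zero non-negative combination of
the vectors $u-v$ with $u\in V\setminus\{v\}$. For every $w\in V\setminus\{v\}$,
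all these vectors have a positive inner product with $w-v$, and so
$\langle e_v,w-v\rangle>0$. By symmetry, $\langle e_w,w-v\rangle<0$. Hence, the
map $v\mapsto e_v$ is injective.
\end{proof}

Acute sets in $\RR^3$ have at most five points, so Proposition~\ref{p:Acute}
gives nothing there. We use instead that Definition~\ref{d:Long} asks for a
uniform bound on the lengths. The following body contains a tetrahedron whose
edges lie in the boundary, but no edge direction gives long chords in a whole
neighbourhood of a vertex.

\begin{prop}\label{p:Three}
Let $\Gamma$ be the group of order $12$ that acts on $\RR^3$ by cyclic
permutations of the coordinates and by even numbers of sign changes. Let
\begin{equation*}
\gamma(t):=(1-t-t^2,\ 1-2t,\ 1-4t),\qquad 0\le t\le\tfrac16,
\end{equation*}
and let $K$ be the convex hull of the twelve images of this curve under
$\Gamma$. Then $\cN_3(K)\ge4$.
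\end{prop}
\begin{proof}
The orbit $V$ of $\gamma(0)=(1,1,1)$ consists of the four sign vectors with an
even number of negative entries. We call the six segments between them
\emph{edges}. No two edges are parallel, and $\Gamma$ acts transitively on the
twelve pairs that consist of a point of $V$ and an edge at it. For $t>0$, all
coordinates of $\gamma(t)$ lie in $[\frac13,1)$. Hence, $K$ is a convex body in
$[-1,1]^3$ that meets every facet of this cube in exactly an edge.

We first determine the chords at $v\in V$. Suppose that $v+te\in K$ with
$t\ne0$. If $e$ has a zero coordinate, then $v$ and $v+te$ lie in a common facet
of the cube, so $e$ is parallel to an edge at $v$. If $e$ has no zero
coordinate, then its sign vector is $\pm v$. Since $V\cap(-V)=\emptyset$, a
direction without zero coordinates has a chord of positive length through at
most one point of $V$. A direction parallel to an edge has such a chord through
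exactly two points of $V$.

Next, we show that for $0<\tau\le\frac16$, the line through $\gamma(\tau)$ with
direction $(0,1,1)$ meets $K$ in no other point. The affine function
\begin{equation*}
\varphi(x):=1-x_1-\left(\tfrac12+\tau\right)(x_2-x_3)+\tau^2
\end{equation*}
is constant on this line, and $\varphi(\gamma(t))=(t-\tau)^2$. We claim that
the other eleven curves satisfy
\begin{equation}\label{equ:Slope}
x_2-x_3\le\tfrac32(1-x_1).
\end{equation}
On the five of them with $x_1>0$, the pair $(1-x_1,\,x_2-x_3)$ equals
\begin{equation*}
(t+t^2,\,-2t),\qquad(2t,\,\pm(3t-t^2)),\qquad\text{or}\qquad
(4t,\,\pm(t-t^2)).
\end{equation*}
On the six with $x_1<0$, we have $1-x_1\ge\frac43$ and $x_2-x_3\le2$. This
proves~\eqref{equ:Slope}. As $\frac12+\tau\le\frac23$, it follows that
$\varphi\ge\tau^2>0$ on these eleven curves. Thus, $\varphi$ is non-negative on
$K$ and vanishes there only at $\gamma(\tau)$, as desired. The vector $(0,1,1)$
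is parallel to an edge at $\gamma(0)$. By symmetry, whenever $e$ is parallel to
an edge at $v\in V$, there are points $y\in K$ arbitrarily close to $v$ with
$\ell_e(y)=0$.

Now let $K$ have long chords along $\cE$ with constant $c$, and put
$\cE_v:=\{e\in\cE:\ell_e(v)>0\}$ for $v\in V$. By upper semicontinuity, all
$y\in K$ sufficiently close to $v$ satisfy $\ell_e(y)<c$ for all
$e\in\cE\setminus\cE_v$. Hence, each such $y$ has $\ell_e(y)\ge c$ for some
$e\in\cE_v$. It follows that $\cE_v$ is non-empty and that its elements are not
all parallel to the same edge. So $\cE_v$ contains a direction without zero
coordinates, or it contains two edge directions. Give weight $1$ to directions
of the first kind and weight $\frac12$ to those of the second kind. Then each
of the four sets $\cE_v$ has weight at least $1$, whereas each $e\in\cE$
contributes at most $1$ to the sum of these four weights. Therefore
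$|\cE|\ge4$, and Theorem~\ref{t:Finite} completes the proof.
\end{proof}

\begin{thm}\label{t:Number}
For every $d\ge3$, there is a convex body $K\subset\RR^d$ with $\cN_d(K)>d$.
For every $d\ge2$, there is a polytope $K\subset\RR^d$ with
$\cN_d(K)\ge2^{d-2}+1$.
\end{thm}
\begin{proof}
By~\cite{GH}, there is an acute set of $2^{d-1}+1$ points in $\RR^d$. It does
not lie in a hyperplane, because acute sets in $\RR^{d-1}$ have at most
$2^{d-1}$ points~\cite{DG}. Proposition~\ref{p:Acute} gives the second
statement. The first one follows from it for $d\ge4$, and it is
Proposition~\ref{p:Three} for $d=3$.
\end{proof}

\begin{remark}\label{r:Rate}
Directions that illuminate $K$ also X-ray it, so $\cN_d(K)$ is at most the
illumination number of $K$ by Corollary~\ref{c:Strict}. The classical bound for
this number is $4^{d+o(d)}$~\cite{RZ}, and the recent preprint~\cite{Gorodzha}
improves it to $2^{d+o(d)}$. With this bound, which is used nowhere else in
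this paper, Theorem~\ref{t:Number} gives
\begin{equation*}
\max_K\cN_d(K)=2^{d+o(d)}.
\end{equation*}
The X-ray conjecture of~\cite{BZ} predicts that $3\cdot2^{d-2}$ directions
X-ray any convex body. If it is true, then the lower bound in
Theorem~\ref{t:Number} is optimal up to a factor of $3$.
\end{remark}

The largest value of $\cN_d(K)$ is $2$ in the plane and at least $4$ in
dimension three. Our three-dimensional example relies on curved parts of the
boundary, and its exact analogue in higher dimensions is unclear to us.

\begin{question}
Is $\max_K\cN_d(K)=2^{d-1}$ for all $d\ge2$? Does every three-dimensional
polytope $K$ satisfy $\cN_3(K)=3$?
\end{question}

\end{document}
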